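\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sm}[4]{\ensuremath{\big(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\big)}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
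\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title{Modular $L$-values Modulo $\ell$ in the Cyclotomic $\Z_5$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of weight $2$ and trivial character whose level divides $4\cdot 5^r$. We show that, for all but finitely many primes $\ell$, the normalized value $L(f,\chi,1)$ is non-zero modulo a given prime above $\ell$ for a positive proportion of the characters $\chi$ in every high layer of the cyclotomic $\Z_5$-extension. There is a version for all even weights. For the elliptic curve $X_0(20)$, no prime other than $2$ and $5$ has to be excluded. The proof rests on a twelve-term relation among modular symbols that comes from $\PGL_2(\Z[i])$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

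Let $p$ and $\ell$ be distinct primes, and let $\lambda$ be a prime of $\overline{\Q}$ above $\ell$. Washington \cite{washington1978} proved that the $\ell$-part of the class number is bounded in the cyclotomic $\Z_p$-extension of an abelian field. He did so by showing that almost all twists of a Dirichlet $L$-value by characters of this extension are $\lambda$-adic units; another proof is due to Sinnott \cite{sinnott1987}. The same behavior is expected of the critical values of a cusp form $f$ that is not Eisenstein modulo $\lambda$. In characteristic $0$, non-vanishing is a theorem of Rohrlich \cite{rohrlich1984,rohrlich1988}. Modulo $\lambda$, and for $p \ge 5$, it is an open problem to show that even infinitely many of the twists are non-zero.

We solve this problem for $p=5$, for all newforms of weight $2$ on $\Gamma_0(N)$ with $N \mid 4\cdot 5^r$ ($r$ arbitrary), and for all but finitely many $\ell$. More precisely, for every large $n$, a positive proportion of the characters of conductor $5^n$ and order $5^{n-1}$ give a $\lambda$-adic unit, and the threshold for $n$ does not depend on $\lambda$ (Theorem \ref{thm:nonvanishing}). For a newform of higher even weight, in particular for any cuspidal eigenform of level one, we get the same conclusion for the critical values taken together. For $E=X_0(20)$, we show that the algebraic part of $L(E,\chi,1)$ is never divisible by a rational prime $\ell \nmid 10$ (Theorem \ref{thm:20}). This is an analog of Horie's results on class numbers \cite{horie2002}. All of these statements are deduced from a monotonicity theorem: away from $2$ and $5$, the ideal generated by the twisted values of conductor $5^n$ is contained in the ideal generated by those of conductor $5^{n+1}$ (Theorem \ref{thm:main}).

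We know of no earlier unconditional result of this kind with $p \ge 5$ and $f$ non-Eisenstein modulo $\lambda$. On the other hand, we fall short of the full analog of Washington's theorem. The method does not reach other levels or larger $p$, and it gives almost all characters only for certain $\lambda$ (see Remarks \ref{rem:scope} and \ref{rem:almost all}).

\subsection{The Teichm\"uller average}
Suppose that $f$ has weight $2$, and let $[x]$ denote its plus modular symbol from $x$ to $\infty$. A character $\chi$ of the $\Z_p$-extension is trivial on $\mu_{p-1} \subset \Z_p^\times$. Hence $L(f,\chi,1)$ depends on the symbols only through the sums
\begin{equation}
\label{eq:average}
\sum_{\zeta \in \mu_{p-1}} [\zeta a/p^n].
\end{equation}
Non-vanishing results modulo $\lambda$ are often obtained by showing that a family of cycles generates the homology of a modular curve; see Ash--Stevens \cite{AS1986} and Kim--Sun \cite{KS}. Such an argument applies to the individual symbols $[a/p^n]$. It does not rule out cancellation in \eqref{eq:average} once $\mu_{p-1} \ne \{\pm 1\}$, and $p=5$ is the first prime for which this happens.

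The same sums occur in Greenberg's conjecture on the $\mu$-invariant, which is the case $\ell=p$. Two recent papers address them. Geng and Zhai \cite{GZ2026} prove that conjecture for a fixed elliptic curve and all large $p$, by finding a difference of two such sums that is non-zero and smaller than $p$. He and Yan \cite{HY2026} obtain non-vanishing results under a joint surjectivity hypothesis for cusps. Our approach is to find an identity that the sums \eqref{eq:average} themselves satisfy.

\subsection{Outline of the proof}
Integration from $0$ to $i\infty$ defines a linear functional $P$ on the space of translates of $f$ under $\GL_2(\Q_5)$. Since $\Z_5$ contains a square root of $-1$, the group $\PGL_2(\Z[i])$ acts on such functionals. The average \eqref{eq:average} corresponds to the sum $D$ of the translates of $P$ by the powers of $\sm{i}{0}{0}{1}$.

The functional $P$ satisfies Manin's three-term relation \cite{manin1972}, and $D$ need not. However, the translates of Manin's triangle under $\PGL_2(\Z[i])$ fit together into ideal octahedra in hyperbolic $3$-space. This tessellation is familiar from Cremona's work on modular symbols over $\Q(i)$ \cite{cremona1984}. When the relations for the eight faces of an octahedron are added with alternating signs, everything cancels except a sum of twelve translates of $D$, one for each edge (Proposition \ref{prop:octahedron}).

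We then evaluate this relation on suitable vectors in the Kirillov model at $5$. The eight edges that avoid the vertex $\infty$ contribute $L$-values of conductor $5^{n+1}$. The four edges through $\infty$ contribute $L$-values of conductor $5^n$, acted on by a difference operator. This operator is invertible away from $2$ and $5$, and monotonicity follows.

\section{Background: critical values and Kirillov models}

In this section we fix notation and recall standard facts about newforms. Throughout the paper, $f=\sum_{t \ge 1} a_t e^{2\pi i tz}$ is a normalized newform of even weight $k \ge 2$ on $\Gamma_0(N)$, where
\[
N=2^e5^r, \qquad 0 \le e \le 2, \quad r \ge 0.
\]
We regard $\overline{\Q}$ as a subfield of $\C$. We let $A=\overline{\Z}[1/10]$, where $\overline{\Z}$ is the ring of all algebraic integers.

\subsection{Critical values}
\label{subsec:values}
We identify Dirichlet characters of $5$-power conductor with characters of $\Z_5^\times$, and we extend them to $\Q_5^\times$ so that they are trivial on $5$. For $n \ge 2$, let $\Theta_n$ be the set of characters of conductor $5^n$. Let $\Theta_1$ be the set of characters of conductor dividing $5$. Let $X_n \subset \Theta_n$ consist of the characters that are trivial on $\mu_4$. Thus $X_1=\{1\}$, and $\bigcup_n X_n$ is the set of finite order characters of the cyclotomic $\Z_5$-extension of $\Q$. Fix $\omega \in \Theta_1$ of order $4$.

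Let $L(f,\theta,s)=\sum_{5 \nmid t} \theta(t)a_tt^{-s}$, and let $\tau(\theta)$ be the Gauss sum of $\theta$, which is a unit of $A$. For $\chi \in X_n$ and $1 \le j \le k-1$, put
\begin{equation}
\label{eq:L}
\cL(\chi,j)=\frac{(j-1)!\,L(f,\theta,j)}{(2\pi i)^j\,\tau(\theta)\,\Omega}, \qquad \text{where } \theta=\chi\omega^{j-k/2}.
\end{equation}
These are the critical values that belong to the central branch in $5$-adic Iwasawa theory. If $k=2$, then $j=1$ and $\theta=\chi$.

The sign $\theta(-1)(-1)^j$ is the same for all of these values. Let $K$ be the field generated by the $a_t$ if $k=2$, and by the $a_t$ and $i$ if $k>2$. By Shimura \cite[Thm.\ 1]{shimura1977}, we may choose the period $\Omega \in \C^\times$ so that each $\cL(\chi,j)$ is algebraic and
\begin{equation}
\label{eq:galois}
\cL(\chi,j)^\sigma=\cL(\chi^\sigma,j) \qquad \text{for all } \sigma \in \Gal(\overline{\Q}/K).
\end{equation}
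The modular symbols of $f$ have bounded denominators \cite[Ch.\ I, \S\S2, 8]{MTT1986}, so we may also arrange that every $\cL(\chi,j)$ lies in $A$. We fix any $\Omega$ with these properties.

\begin{defn}
Let $I_n \subset A$ be the ideal generated by the numbers $\cL(\chi,j)$ with $\chi \in X_n$ and $1 \le j \le k-1$.
\end{defn}

\subsection{Kirillov models}
\label{subsec:kirillov}
We use the matrices
\[
U(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}, \quad
U^-(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}, \quad
d(a)=\begin{pmatrix}a&0\\0&1\end{pmatrix}, \quad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $\bigotimes'_q\Pi_q$ be the finite part of the automorphic representation attached to $f$. Its central character is trivial. Let $\psi_q$ be the character of $\Q_q/\Z_q$ with $\psi_q(x)=e^{-2\pi ix}$ for $x \in \Z[1/q]$. We realize $\Pi_q$ in its Kirillov model \cite[\S2]{JL1970}. This is a space of functions on $\Q_q^\times$ that contains the locally constant functions of compact support, and on which
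\[
(U(b)\xi)(y)=\psi_q(by)\xi(y), \qquad (d(a)\xi)(y)=\xi(ay).
\]
The new vector $\xi_q^0$ is supported on $\Z_q$, and it takes the value $a_{q^m}q^{-mk/2}$ on $q^m\Z_q^\times$. It spans the vectors fixed by the group $K_0(N) \subset \GL_2(\Z_q)$ of matrices that are upper triangular modulo $N$ \cite{casselman1973}.

For a pure tensor $\xi=\otimes_q\xi_q$, the series
\begin{equation}
\label{eq:expansion}
f_\xi(z)=\sum_{y \in \Q_{>0}} y^{k/2}\Big(\prod_q\xi_q(y)\Big)e^{2\pi iyz}
\end{equation}
is a cusp form of weight $k$ for some congruence subgroup. We have $f_{\gamma^{-1}\xi}=f_\xi|_k\gamma$ for $\gamma \in \SL_2(\Z)$, where $\gamma$ acts on all factors of $\xi$.

The following lemma is the only place where the assumption $e \le 2$ is used.

\begin{lem}
\label{lem:two}
There is a non-zero free $A$-submodule $W \subset \Pi_2$ of finite rank that is stable under $\GL_2(\Z_2)$ and has the following properties.
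\begin{enumerate}
\item The action on $W$ factors through $\GL_2(\F_2)$.
\item $W$ is spanned by vectors of the form $d(2^a)\xi_2^0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K(2)$ be the kernel of $\GL_2(\Z_2) \to \GL_2(\F_2)$. If $e=0$, take $W=A\xi_2^0$.

If $e=2$, then $d(2)K_0(4)d(2)^{-1}=K(2)$, so $d(2)\xi_2^0$ spans the $K(2)$-fixed vectors. The group $\GL_2(\F_2) \cong S_3$ acts on this line through $\{\pm1\}$, and we take $W=A\,d(2)\xi_2^0$.

If $e=1$, let $W$ be the span of the three translates of $\xi_2^0$ by $\GL_2(\Z_2)/K_0(2)$. Their sum is fixed by $\GL_2(\Z_2)$, so it is zero. Hence $W$ is spanned by $\xi_2^0$ and $S\xi_2^0$. The Atkin--Lehner element $Sd(2)$ acts on $\xi_2^0$ by a sign, so $S\xi_2^0=\pm d(2)\xi_2^0$.
\end{proof}

\subsection{The Weyl element at $5$}
For $\theta \in \Theta_n$ and $m \in \Z$, let $\xi_{\theta,m} \in \Pi_5$ be the function that equals $\theta$ on $5^{-m}\Z_5^\times$ and vanishes elsewhere.

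\begin{lem}
\label{lem:weyl}
Let $\theta \in \Theta_n$, and assume that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $n \ge 2$ and $n>r/2$, in which case we put $a=2n$;
\item $n=1$ and $r \ge 3$ is odd, in which case we put $a=r$.
\end{enumerate}
Then $S\xi_{\theta,m} \in A^\times\cdot\xi_{\theta^{-1},a-m}$ for all $m$.
\end{lem}
\begin{proof}
Suppose that the $L$-factors of $\Pi_5\otimes\theta^{\pm1}$ are trivial and that their conductor is $5^a$. The function $S\xi_{\theta,m}$ transforms under $\Z_5^\times$ by $\theta^{-1}$, and the local functional equation \cite[Thm.\ 2.18]{JL1970} determines its Mellin transform. This gives
\[
S\xi_{\theta,m}=\pm\varepsilon\,\xi_{\theta^{-1},a-m}, \qquad \varepsilon=\varepsilon(\tfrac12,\Pi_5\otimes\theta^{-1},\psi_5).
\]
We check the supposition, and that $\varepsilon \in A^\times$.

First let $\Pi_5$ be a constituent of the representation induced from a pair of characters $\mu,\mu^{-1}$. Then $r$ is even or $r=1$, so we are in case (a). The conductor exponent of $\mu$ is at most $r/2$. Hence $\mu\theta^{-1}$ and $\mu^{-1}\theta^{-1}$ both have conductor $5^n$, and the supposition holds. In the product of their $\varepsilon$-factors the terms $\mu(5)^{\pm n}$ cancel, and what remains is $5^{-n}$ times a product of two Gauss sums.

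Now let $\Pi_5$ be supercuspidal, so that the $L$-factors are trivial. Its parameter is irreducible, with a single ramification break $r/2-1$. In case (a) the break $n-1$ of $\theta$ is larger than this, and in case (b) it is smaller. This gives the conductor. Since $5$ is odd, the parameter of $\Pi_5\otimes\theta^{-1}$ is induced from a character of a quadratic extension. This character has finite order because the central character does. So $\varepsilon$ is the product of a root of unity, a power of $\sqrt5$ and a Gauss sum.
\end{proof}

\section{The Octahedral Relation}
\label{sec:octahedron}

This section is purely algebraic. Let $\cG=\GL_2(\Z[i])/\Z[i]^\times$, acting on $\bP^1(\Q(i))$ by linear fractional transformations. Put
\[
J=d(i), \qquad R=U(1)J.
\]
Thus $J(z)=iz$ and $R(z)=iz+1$.

\subsection{Manin elements}

\begin{defn}
An element $P$ of a $\C[\cG]$-module is a \emph{Manin element} if
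\[
SP=-P \qquad\text{and}\qquad P=U(1)P+U^-(1)P.
\]
\end{defn}

These are the relations satisfied by the path from $0$ to $\infty$. They involve only $\SL_2(\Z)$, and nothing is assumed about the action of $J$.

\begin{prop}
\label{prop:octahedron}
Let $P$ be a Manin element, and let $D=(1+J+J^2+J^3)P$. Then
\begin{equation}
\label{eq:octahedron}
(1-U(1))(1-U(i))\,D=\sum_{s=0}^3(-1)^sR^s\big(U^-(1)-U^-(1-i)\big)D.
\end{equation}
\end{prop}

We prove this in \S\ref{subsec:proof}. The first step is to deal with $J^2$.

\begin{lem}
\label{lem:plus}
If $P$ is a Manin element, then so is $F=P+J^2P$.
\end{lem}
\begin{proof}
In $\cG$, the element $J^2$ commutes with $S$, and it conjugates $U(1)$ and $U^-(1)$ to their inverses. So it is enough to show that $P=U(-1)P+U^-(-1)P$. This follows by applying $S$ to the three-term relation for $P$, because $SU(1)S^{-1}=U^-(-1)$ and $SU^-(1)S^{-1}=U(-1)$.
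\end{proof}

\subsection{Edges and faces}
\label{subsec:proof}
With $F$ as in the lemma, we have $D=F+JF$. Put $D'=F-JF$. Since $J^2F=F$ and $SJS^{-1}=J^{-1}$ in $\cG$, we have
\begin{equation}
\label{eq:symmetries}
JD=D, \qquad JD'=-D', \qquad SD=-D, \qquad SD'=-D'.
\end{equation}
Let $\nu:\cG \to \{\pm1\}$ be the character $\nu(g)=(\det g)^2$. It is trivial on $\SL_2(\Z)$, and $\nu(J)=-1$.

An \emph{edge} is an ordered pair $(g0,g\infty)$ with $g \in \cG$. The stabilizer of $(0,\infty)$ is generated by $J$. By \eqref{eq:symmetries}, the formulas
\[
D[g0,g\infty]=gD, \qquad D'[g0,g\infty]=\nu(g)\,gD'
\]
therefore define functions on edges, and these functions change sign when an edge is reversed. If $x,y,z$ are pairwise joined by edges, we put $\partial D(x,y,z)=D[x,y]+D[y,z]+D[z,x]$, and similarly for $D'$.

\begin{lem}
\label{lem:face}
If $g \in \cG$ and $\{x,y,z\}=\{g0,g1,g\infty\}$, then $\partial D'(x,y,z)=-\nu(g)\,\partial D(x,y,z)$.
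\end{lem}
\begin{proof}
Both sides are alternating in $x,y,z$, so we may take $(x,y,z)=(g0,g1,g\infty)$. For any $g' \in \cG$ we have
\[
2g'F=D[g'0,g'\infty]+\nu(g')D'[g'0,g'\infty].
\]
The elements $gU^-(1)$, $gU(1)$ and $g$ give the edges $(x,y)$, $(y,z)$ and $(x,z)$, and $\nu$ takes the same value on all three. By Lemma \ref{lem:plus}, $gU^-(1)F+gU(1)F-gF=0$. Hence $\partial D(x,y,z)+\nu(g)\partial D'(x,y,z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:octahedron}]
For $s \in \Z/4\Z$, let $v_s=R^s(0)$. These points are $0$, $1$, $1+i$ and $i$. The fixed points of $R$ are $\infty$ and $h=(1+i)/2$. The eight faces of the octahedron are $(\infty,v_s,v_{s+1})$ and $(h,v_{s+1},v_s)$. Each edge occurs in their boundaries once in each direction, so
\[
\sum_s\big(\partial D'(\infty,v_s,v_{s+1})+\partial D'(h,v_{s+1},v_s)\big)=0.
\]
The element $R^s$ carries $\{0,1,\infty\}$ to $\{v_s,v_{s+1},\infty\}$, and $\nu(R^s)=(-1)^s$. The element $R^sU^-(1)J$ carries $\{0,1,\infty\}$ to $\{v_s,h,v_{s+1}\}$, and $\nu$ takes the value $-(-1)^s$ on it. By Lemma \ref{lem:face},
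\[
\sum_s(-1)^s\big(\partial D(\infty,v_s,v_{s+1})-\partial D(h,v_{s+1},v_s)\big)=0.
\]
In this sum the two contributions of each edge are equal. Dividing by $2$, we find
\[
\sum_s(-1)^sD[v_s,\infty]=\sum_s(-1)^s\big(D[v_s,v_{s+1}]-D[v_s,h]\big).
\]
Finally, $D[v_s,\infty]=U(v_s)D$ and $D[v_s,v_{s+1}]=R^sU^-(1)D$. Since $h=1/(1-i)$, we also have $D[v_s,h]=R^sU^-(1-i)D$. This gives \eqref{eq:octahedron}.
\end{proof}

\section{Monotonicity}
\label{sec:main}

We now apply Proposition \ref{prop:octahedron} to the periods of $f$.

\subsection{The period functional}
Let $H$ be the $A$-module of homogeneous polynomials of degree $k-2$ in $X$ and $Y$. For $g=\sm{a}{b}{c}{d}$ and $Q \in H$, write
\[
(Q|g)(X,Y)=(\det g)^{1-k/2}\,Q(aX+bY,cX+dY).
\]
Let $W$ be as in Lemma \ref{lem:two}, and put
\[
\cV=\Pi_5\otimes_AW\otimes_AH.
\]
We let $\GL_2(\Z[i])$ act on the three factors as follows:
\begin{itemize}[leftmargin=2em]
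\item on $\Pi_5$, through the embedding $\iota:\Z[i] \to \Z_5$ for which $\omega(\iota(i))=i$;
\item on $W$, through the reduction map $\Z[i] \to \Z[i]/(1+i)=\F_2$;
\item on $H$, by $gQ=Q|g^{-1}$, using the inclusion $\Z[i] \subset A$.
\end{itemize}
Scalars act trivially, so $\cV$ and $\Hom_\C(\cV,\C)$ are $\C[\cG]$-modules. For $\xi \in \Pi_5$ and $w \in W$, let $f_{\xi,w}$ be the form \eqref{eq:expansion} with components $\xi$ at $5$, $w$ at $2$, and $\xi_q^0$ at all other $q$. Define $P \in \Hom_\C(\cV,\C)$ by
\[
P(\xi\otimes w\otimes Q)=\int_0^{i\infty}f_{\xi,w}(z)\,Q(z,1)\,dz.
\]

\begin{lem}
\label{lem:manin}
$P$ is a Manin element.
\end{lem}
\begin{proof}
An element $\gamma \in \SL_2(\Z)$ fixes $\xi_q^0$ for $q \nmid 10$, and our action of $\gamma$ on $\Pi_5$ and $W$ is the usual one. Hence
\[
(\gamma P)(\xi\otimes w\otimes Q)=\int_0^{i\infty}(f_{\xi,w}|_k\gamma)(z)\,(Q|\gamma)(z,1)\,dz=\int_{\gamma0}^{\gamma\infty}f_{\xi,w}(z)\,Q(z,1)\,dz.
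\]
The two relations now follow from Cauchy's theorem.
\end{proof}

Let $D=(1+J+J^2+J^3)P$. Let $V_{n,m} \subset \Pi_5$ be the $A$-span of the $\xi_{\theta,m}$ with $\theta \in \Theta_n$, and let
\[
\cV_{n,m}=V_{n,m}\otimes_AW\otimes_AH \subset \cV.
\]

\begin{prop}
\label{prop:values}
For all $n \ge 1$ and $m \in \Z$, we have $D(\cV_{n,m})=\Omega I_n$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:two}, the module $\cV_{n,m}$ is spanned by vectors
\[
x=\xi_{\theta,m}\otimes d(2^a)\xi_2^0\otimes X^{j-1}Y^{k-1-j},
\]
where $\theta$ runs through $\Theta_n$, $j$ runs from $1$ to $k-1$, and $a$ runs through a non-empty set. As $J$ acts trivially on $W$, we have $Jx=\theta(\iota(i))\,i^{k/2-j}x$. This eigenvalue is $1$ exactly when $\theta=\chi\omega^{j-k/2}$ with $\chi \in X_n$. In that case $D(x)=4P(x)$, and otherwise $D(x)=0$.

Put $b=2^{-a}5^{-m}$. By \eqref{eq:expansion}, the cusp form attached to $x$ is
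\[
\theta(2)^{-a}\,b^{k/2}\sum_{5\nmid t}\theta(t)a_te^{2\pi ibtz}.
\]
Taking the Mellin transform, we get
\[
P(x)=\theta(2)^{-a}\,b^{k/2-j}\,\frac{(j-1)!\,L(f,\theta,j)}{(-2\pi i)^j}.
\]
When $\theta=\chi\omega^{j-k/2}$, this is $\Omega\,\cL(\chi,j)$ times a unit of $A$.
\end{proof}

\subsection{Conductors}
We next work out how the operators in \eqref{eq:octahedron} move the modules $\cV_{n,m}$. Since $10$ is invertible in $A$, every function from $(\Z/5^m\Z)^\times$ to an $A$-module has a Fourier expansion in the characters modulo $5^m$, with coefficients in that module.

\begin{lem}
\label{lem:near}
Assume that $1 \le m<n$ or that $m=n=1$. Then:
\begin{enumerate}
\item $V_{n,m}$ is stable under the upper triangular matrices in $\GL_2(\Z_5)$.
\item For $b \in \Z[i]^\times$, the operator $1-U(b)$ maps $\cV_{n,m}$ onto itself.
\end{enumerate}
\end{lem}
\begin{proof}
The assumption implies that multiplication by a character modulo $5^m$ permutes $\Theta_n$. Hence $V_{n,m}$ is stable under multiplication by any $A$-valued function on $5^{-m}\Z_5^\times$ that is invariant under $1+5^m\Z_5$. For $b \in \Z_5$, the function $\psi_5(by)$ is of this kind. Diagonal matrices in $\GL_2(\Z_5)$ multiply each $\xi_{\theta,m}$ by a root of unity. This proves (1).

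For (2), regard elements of $\cV_{n,m}$ as functions on $5^{-m}\Z_5^\times$ with values in $W\otimes H$. As before, $\cV_{n,m}$ is stable under multiplication by $\End_A(W\otimes H)$-valued functions that are invariant under $1+5^m\Z_5$. The operator $1-U(b)$ is multiplication by the function $1-\psi_5(\iota(b)y)u$, where $u$ is the action of $U(b)$ on $W\otimes H$. So it suffices to show that the values of this function are invertible.

The element $U(b)^2$ acts trivially on $W$ and unipotently on $H$, so $u^2-1$ is nilpotent. The number $\zeta=\psi_5(\iota(b)y)$ is a primitive $5^m$-th root of unity, so $1-\zeta^2 \in A^\times$. Therefore
\[
(1-\zeta u)(1+\zeta u)=(1-\zeta^2)-\zeta^2(u^2-1)
\]
is invertible, and so is $1-\zeta u$.
\end{proof}

\begin{lem}
\label{lem:far}
If $n'>n \ge 1$ and $b \in \Z_5^\times$, then $U(b)V_{n,n'} \subset V_{n',n'}$.
\end{lem}
\begin{proof}
Since $n' \ge 2$, the function $y \mapsto \psi_5(5^{-n'}by)$ on $(\Z/5^{n'}\Z)^\times$ has sum zero on each coset of $1+5^{n'-1}\Z$. Its Fourier expansion therefore involves only characters in $\Theta_{n'}$. The product of such a character with one in $\Theta_n$ lies in $\Theta_{n'}$.
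\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $f$ be a newform of even weight on $\Gamma_0(2^e5^r)$, where $e \le 2$.
\begin{enumerate}
\item If $n \ge 2$ and $n>r/2$, then $I_n \subset I_{n+1}$.
\item If $r \ge 3$ is odd, then $I_1 \subset I_{r-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), put $m=n-1$ and $n'=n+1$. For (2), put $n=m=1$ and $n'=r-1$. In both cases $n'>n$, Lemma \ref{lem:near} applies to $(n,m)$, and Lemma \ref{lem:weyl} gives
\begin{equation}
\label{eq:S}
SV_{n,m}=V_{n,n'}.
\end{equation}
We must show that $I_n \subset I_{n'}$.

By Lemma \ref{lem:manin}, the functional $D$ satisfies \eqref{eq:octahedron}. Evaluating this relation at $x \in \cV_{n,m}$, we obtain
\begin{equation}
\label{eq:evaluated}
D\big((1-U(-1))(1-U(-i))x\big)=\sum_{s=0}^3(-1)^s\Big(D\big(U^-(-1)R^{-s}x\big)-D\big(U^-(i-1)R^{-s}x\big)\Big).
\end{equation}

Consider the right side. Let $c$ be $-1$ or $\iota(i-1)$. Both are units of $\Z_5$, and in $\GL_2(\Z_5)$ we have
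\[
U^-(c)=U(c^{-1})\cdot S\cdot\begin{pmatrix}c&1\\0&c^{-1}\end{pmatrix}.
\]
The matrix $R$ is upper triangular. Applying Lemma \ref{lem:near}(1), then \eqref{eq:S}, and then Lemma \ref{lem:far}, we see that $U^-(c)R^{-s}V_{n,m} \subset V_{n',n'}$. Since $\cG$ preserves $W\otimes H$, all eight vectors on the right side of \eqref{eq:evaluated} lie in $\cV_{n',n'}$. By Proposition \ref{prop:values}, the right side lies in $\Omega I_{n'}$.

By Lemma \ref{lem:near}(2), every element of $\cV_{n,m}$ has the form $(1-U(-1))(1-U(-i))x$ with $x \in \cV_{n,m}$. Hence $\Omega I_n=D(\cV_{n,m}) \subset \Omega I_{n'}$.
\end{proof}

\begin{rem}
\label{rem:scope}
For a general level, the translates of the new vector away from $5$ span a space on which the diagonal torus acts through several characters. The periods then involve twists that are ramified away from $5$, and Proposition \ref{prop:values} fails. For $p>5$, the group $\mu_{p-1}$ is not generated by a square root of $-1$, so \eqref{eq:octahedron} does not concern the full sum \eqref{eq:average}. We do not know a substitute for \eqref{eq:octahedron} in either situation.
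\end{rem}

\section{Applications}
\label{sec:app}

\subsection{Non-vanishing modulo $\lambda$}
By a prime $\lambda$ we mean a maximal ideal of $A$. Let $q_\lambda$ be the cardinality of the residue field of $K$ at $\lambda$, with $K$ as in \S\ref{subsec:values}. Let $\delta_\lambda$ be the index in $\Z_5^\times$ of the closed subgroup generated by $q_\lambda$. This index is finite, and it equals $1$ exactly when $q_\lambda$ is a primitive root modulo $25$.

\begin{thm}
\label{thm:nonvanishing}
Let $f$ be as in Theorem \ref{thm:main}. There are positive integers $n_1$ and $B$ such that, for every prime $\lambda \nmid 10B$ and every $n \ge n_1$,
\[
\#\{\chi \in X_n : \cL(\chi,j) \not\equiv 0 \bmod \lambda \text{ for some } j\} \ \ge\ \frac{\#X_n}{\delta_\lambda}.
\]
In particular, if $k=2$, then the normalized value of $L(f,\chi,1)$ is a $\lambda$-adic unit for infinitely many characters $\chi$ of the cyclotomic $\Z_5$-extension. If also $q_\lambda$ is a primitive root modulo $25$, this holds for all but finitely many $\chi$.
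\end{thm}
\begin{proof}
We first choose $n_1 \ge 2$ with $n_1>r/2$ and $I_{n_1} \ne 0$. If $k \ge 4$, the last condition is automatic, because the Euler product for $L(f,\theta,k-1)$ converges absolutely. If $k=2$, we use Rohrlich's theorem that $L(f,\chi,1) \ne 0$ for all but finitely many $\chi$ of $5$-power conductor (see \cite{rohrlich1984}, and \cite{rohrlich1988} when $5 \mid N$).

The non-zero ideal $I_{n_1}$ contains a positive integer $B$. By Theorem \ref{thm:main}(1), $B \in I_n$ for all $n \ge n_1$. So if $\lambda \nmid B$, there are $\chi \in X_n$ and $j$ with $\cL(\chi,j) \notin \lambda$.

We now pass to Frobenius conjugates, as in \cite{washington1978,sinnott1987}. Let $\sigma \in \Gal(\overline{\Q}/K)$ be a Frobenius element at $\lambda$. It preserves $\lambda$, and $\chi^\sigma=\chi^{q_\lambda}$. By \eqref{eq:galois}, we have $\cL(\chi',j) \notin \lambda$ for every $\chi'$ in the $\sigma$-orbit of $\chi$. The group $(\Z/5^{n-1}\Z)^\times$ acts simply transitively on $X_n$, so this orbit has at least $\#X_n/\delta_\lambda$ elements.
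\end{proof}

When $r \ge 3$ is odd, the untwisted value already controls the exceptional primes.

\begin{cor}
\label{cor:untwisted}
Assume that $k=2$ and that $r \ge 3$ is odd. If $L(f,1)/(2\pi i\,\Omega)$ is a $\lambda$-adic unit, then the inequality of Theorem \ref{thm:nonvanishing} holds for $\lambda$ and for every $n \ge r-1$.
\end{cor}
\begin{proof}
This number generates $I_1$. By both parts of Theorem \ref{thm:main}, we have $I_1 \subset I_n$ for $n \ge r-1$, and we conclude as above.
\end{proof}

\begin{rem}
\label{rem:almost all}
When $\delta_\lambda>1$, we do not prove that almost all $\chi$ give a unit. When $k>2$, we have no control over which critical point $j$ occurs.
\end{rem}

\subsection{The elliptic curve $X_0(20)$}
For a given $f$, the integer $B$ is found by computing in a single layer. We carry this out for the elliptic curve $E=X_0(20)$, whose newform is $f(z)=\eta(2z)^2\eta(10z)^2$. This form is positive on the imaginary axis, so $L(E,1)>0$. For $n \ge 2$ and $\chi \in X_n$, put
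\[
\alpha(\chi)=\frac{\tau(\bar\chi)\,L(E,\chi,1)}{6\,L(E,1)}.
\]

\begin{thm}
\label{thm:20}
Let $\chi$ be a non-trivial character of the cyclotomic $\Z_5$-extension of $\Q$. Then $\alpha(\chi)$ lies in $\Z[\chi]$, and it is not divisible in this ring by any rational prime $\ell \nmid 10$. If $\ell$ is an odd prime that is a primitive root modulo $25$, then $\ell$ does not divide the norm of $\alpha(\chi)$ to $\Q$.
\end{thm}

We first compute the modular symbols. Let $g(z)=f(z/2)$, and let $\sgn$ be the sign character of $\SL_2(\F_2)$ acting on $\bP^1(\F_2)$. We have $g(z+1)=-g(z)$, so the case $e=2$ of Lemma \ref{lem:two} shows that $g|_2\gamma=\sgn(\gamma)g$ for $\gamma \in \Gamma_0(5)$. For cusps $x$ and $y$, put
\[
\langle x,y\rangle=\frac{1}{L(E,1)}\,\mathrm{Re}\Big({-\pi i}\int_x^yg(z)\,dz\Big),
\]
so that $\langle0,\infty\rangle=1$ and $\langle-x,-y\rangle=\langle x,y\rangle$.

\begin{lem}
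\label{lem:symbols}
Let $\gamma=\sm{a}{b}{c}{d} \in \SL_2(\Z)$. Then $\langle\gamma0,\gamma\infty\rangle$ equals $-2\,\sgn(\gamma)$ if $c \equiv \pm d \pmod 5$, and it equals $\sgn(\gamma)$ otherwise.
\end{lem}
\begin{proof}
By the transformation law of $g$, we have $\langle\gamma0,\gamma\infty\rangle=\sgn(\gamma)u(c:d)$ for a function $u$ on $\bP^1(\F_5)$ with $u(0:1)=1$. The matrices $S$, $U(1)$ and $U^-(1)$ all have sign $-1$. So the symmetry under $x \mapsto -x$ and the Manin relations read
\[
u(c:d)=u(-c:d)=u(d:-c), \qquad u(c:d)+u(c:c+d)+u(c+d:d)=0.
\]
Taking $(c:d)=(0:1)$ gives $u(\pm1:1)=-2$. Taking $(c:d)=(1:1)$ then gives $u(\pm2:1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:20}]
For an integer $b$ prime to $5$, put $t_n(b)=(-1)^b\langle b/5^n,\infty\rangle$. This is an integer that depends only on $\pm b$ modulo $5^n$. For $\chi \in X_n$ with $n \ge 2$, Birch's formula for $f$ gives $\tau(\bar\chi)L(E,\chi,1)=L(E,1)\sum_a\bar\chi(a)\,t_n(2a)$. Hence
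\begin{equation}
\label{eq:birch}
\alpha(\chi)=\frac{\chi(2)}{3}\sum_{b \in (\Z/5^n\Z)^\times/\{\pm1\}}\bar\chi(b)\,t_n(b).
\end{equation}

Define $\kappa:\bP^1(\Q) \to \Z/3\Z$ by letting $\kappa(x)$ be $0$, $1$ or $2$ according as $x$ reduces to $0$, $\infty$ or $1$ modulo $2$. By Lemma \ref{lem:symbols},
\[
\langle\gamma0,\gamma\infty\rangle \equiv \sgn(\gamma) \equiv \kappa(\gamma\infty)-\kappa(\gamma0) \pmod 3.
\]
It follows that $\langle x,\infty\rangle \equiv 1-\kappa(x)$, so that $t_n(b) \equiv 1 \pmod 3$ for all $b$. As $\chi$ is non-trivial, \eqref{eq:birch} shows that $\alpha(\chi) \in \Z[\chi]$. It also shows that the numbers $\alpha(\chi)$ with $\chi \in X_n$ are Galois conjugate to one another.

Next we compute $t_2$ by continued fractions. For example, the path $4/25 \to 1/6 \to 0 \to \infty$ gives $t_2(4)=1+2+1=4$. The values at the powers of $2$ are as follows.
\[
\begin{array}{c|rrrrrrrrrr}
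2^s \bmod 25&1&2&4&8&16&7&14&3&6&12\\ \hline
t_2(2^s)&-2&1&4&1&-2&-5&-2&1&4&1
\end{array}
\]
Let $\chi \in X_2$ and $\zeta=\bar\chi(2)$, a primitive fifth root of unity. The sum in \eqref{eq:birch} is
\[
-7-\zeta+5\zeta^2+5\zeta^3-\zeta^4=6(\zeta^2+\zeta^3-1).
\]
Since $\zeta^2+\zeta^3-1=(-3\pm\sqrt5)/2$ is a unit, $\alpha(\chi)$ is a unit of $A$.

For every $n \ge 2$, the numbers $\alpha(\chi)$ with $\chi \in X_n$ generate the $A$-module $CI_n$, where $C=2\pi i\,\Omega/(6L(E,1))$ does not depend on $n$. We have just seen that $CI_2=A$ and $CI_n \subset A$. Theorem \ref{thm:main}(1), with $r=1$, now gives $CI_n=A$ for all $n \ge 2$. If a prime $\ell \nmid 10$ divided one $\alpha(\chi)$ with $\chi \in X_n$, it would divide all of its conjugates, and we would have $CI_n \subset \ell A$. This is a contradiction. For the last statement, a primitive root modulo $25$ is inert in every $\Q(\chi)$.
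\end{proof}

\begin{thebibliography}{MTT86}

\bibitem[AS86]{AS1986}
Avner Ash and Glenn Stevens.
\newblock Modular forms in characteristic $\ell$ and special values of their $L$-functions.
\newblock {\em Duke Math. J.}, 53(3):849--868, 1986.

\bibitem[Cas73]{casselman1973}
William Casselman.
\newblock On some results of Atkin and Lehner.
\newblock {\em Math. Ann.}, 201:301--314, 1973.

\bibitem[Cre84]{cremona1984}
John~E. Cremona.
\newblock Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields.
\newblock {\em Compositio Math.}, 51(3):275--324, 1984.

\bibitem[GZ26]{GZ2026}
Haoyuan Geng and Shuai Zhai.
\newblock On Greenberg's conjecture for elliptic curves.
\newblock arXiv:2612.29268, 2026.

\bibitem[HY26]{HY2026}
He and Yan.
\newblock Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values.
\newblock arXiv:2612.21606, 2026.

\bibitem[Hor02]{horie2002}
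Kuniaki Horie.
\newblock Ideal class groups of Iwasawa-theoretical abelian extensions over the rational field.
\newblock {\em J. London Math. Soc. (2)}, 66(2):257--275, 2002.

\bibitem[JL70]{JL1970}
Herv\'e Jacquet and Robert~P. Langlands.
\newblock {\em Automorphic forms on $\mathrm{GL}(2)$}, volume 114 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1970.

\bibitem[KS]{KS}
Myoungil Kim and Hae-Sang Sun.
\newblock Modular symbols and modular $L$-values with cyclotomic twists.
\newblock Preprint.

\bibitem[Man72]{manin1972}
Yuri~I. Manin.
\newblock Parabolic points and zeta functions of modular curves.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 36:19--66, 1972.

\bibitem[MTT86]{MTT1986}
Barry Mazur, John Tate, and Jeremy Teitelbaum.
\newblock On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer.
\newblock {\em Invent. Math.}, 84(1):1--48, 1986.

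\bibitem[Roh84]{rohrlich1984}
David~E. Rohrlich.
\newblock On $L$-functions of elliptic curves and cyclotomic towers.
\newblock {\em Invent. Math.}, 75(3):409--423, 1984.

\bibitem[Roh88]{rohrlich1988}
David~E. Rohrlich.
\newblock $L$-functions and division towers.
\newblock {\em Math. Ann.}, 281(4):611--632, 1988.

\bibitem[Shi77]{shimura1977}
Goro Shimura.
\newblock On the periods of modular forms.
\newblock {\em Math. Ann.}, 229(3):211--221, 1977.

\bibitem[Sin87]{sinnott1987}
Warren Sinnott.
\newblock On a theorem of L.~Washington.
\newblock {\em Ast\'erisque}, (147--148):209--224, 1987.

\bibitem[Was78]{washington1978}
Lawrence~C. Washington.
\newblock The non-$p$-part of the class number in a cyclotomic $\mathbf{Z}_p$-extension.
\newblock {\em Invent. Math.}, 49(1):87--97, 1978.

\end{thebibliography}

\end{document}
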